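\documentclass[graybox]{svmult}
\usepackage{mathptmx,amsmath,amssymb}
\newcommand{\smin}{\hat s_{min}^{cons}}
\newcommand{\smax}{\hat s_{max}^{cons}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\res}[1]{\medskip\noindent\textbf{Result #1.}}

\begin{document}

\title*{Exact mass bounds, forbidden gaps and event reconstruction at the Large Hadron Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{A new resonance at the Large Hadron Collider (LHC) may decay into two intermediate particles, each of which emits a dark matter particle or a neutrino. Its mass is then bounded in every event by the variables $\smin$ and $\smax$, which are usually found by numerical optimization. We determine exactly the set of masses that an event allows, for arbitrary particle masses and recoil. This set can be strictly smaller than the range between the two bounds: it may split into two intervals, and the forbidden gap can take up nearly the whole range. All its endpoints are roots of one explicit polynomial of degree 16, or 12 for massless visible systems. We prove that in general this degree cannot be lowered and that no formula in radicals exists. We also give the invisible momenta at the endpoints and show that they are unique for almost every event, though not for all.}

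\section{Introduction}\label{sec:1}

Since the Higgs boson was found~\cite{atlas,cms}, much of the LHC programme has turned to heavier states. In theories with a dark matter candidate these often decay into two invisible particles, of which only the summed transverse momentum is measured. The kinematic variables devised for such events are reviewed in refs.~\cite{BL,review}. One of them is the inclusive variable $\hat s_{min}$~\cite{KKM}. For the antler decay of a resonance $G$, Swain and Konar~\cite{SK1,SK2} added the mass shell conditions of the intermediate particles and obtained
\begin{equation}\label{chain}
\hat s_{min}\le\smin\le M_G^2\le\smax .
\end{equation}
The same two bounds had been introduced for $h\to\tau\tau$ and $h\to WW$ in refs.~\cite{BFFL,BGL}. For $h\to WW$, ref.~\cite{BGL} argued from the intermediate value theorem that they exhaust the kinematic information. These works compute the bounds numerically, and refs.~\cite{BFFL,Gripaios} remark on the lack of an analytic form.

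A second line of work starts from the total four-momentum of $G$. When it is known the event can be solved~\cite{HKSS}, and a Gram determinant decides whether the solution is real~\cite{MS,Park,Bobrov}. At a hadron collider the longitudinal momentum is missing. Park~\cite{Park} replaces it by an estimate, after which the resulting bounds hold only approximately. Closest to our method, De R\'ujula and Galindo~\cite{DG} wrote the singularity condition for massless final states and zero recoil as an octic in the longitudinal boost, and studied the elimination of the boost by resultants.

In this paper we carry out the elimination for all masses and recoils, and we show that eq.~(\ref{chain}) is not the strongest possible statement. Section~\ref{sec:2} describes the allowed masses, introduces two new variables for the edges of the gap, and derives the polynomial that gives all four variables. Section~\ref{sec:3} deals with the invisible momenta, and we conclude in section~\ref{sec:4}.

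\section{Constrained $\hat s$ variables and the exact set of allowed masses}\label{sec:2}

We consider $G\to B_1B_2$, where $B_i$ decays into a visible system of total momentum $p_i$ and an invisible particle of momentum $q_i$. As in refs.~\cite{SK1,SK2}, the masses $M_i$ of $B_i$ and $\mu_i$ of the invisibles are known, widths are neglected, and the visible particles are assigned to their branches. The branches need not be symmetric. We write $m_i^2=p_i^2$, with $M_i>m_i+\mu_i$, and set $k_i=p_i+q_i$, $P=k_1+k_2$ and $\hat s=P^2$. The transverse momentum $\vec U=\vec p_{1T}+\vec p_{2T}+\vec P_T^{\,miss}$ of $G$ is measured. The unknown momenta obey
\begin{equation}\label{cons}
constraints=\left\{\,k_i^2=M_i^2,\quad q_i^2=\mu_i^2,\quad \vec k_{1T}+\vec k_{2T}=\vec U\,\right\}.
\end{equation}
It follows that
\begin{equation}
k_i\cdot p_i=a_i\equiv\tfrac12(M_i^2+m_i^2-\mu_i^2),\qquad q_i\cdot p_i=b_i\equiv a_i-m_i^2>0 .
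\end{equation}
Since $b_i>0$, every real solution has positive energies.

Let $X$ be the set of real solutions, assumed non-empty, and let $\mathcal S$ be the set of values of $\hat s$ on $X$. Its extremes are $\smin$ and $\smax$. Every point of $\mathcal S$ is realized by an event with the same observed momenta, so no variable built on eq.~(\ref{cons}) can exclude it. Unless stated otherwise the event is acoplanar, $\vec p_{1T}\times\vec p_{2T}\neq0$, which leaves out a set of measure zero.

\subsection*{The forbidden gap}

Let $y_i$ and $m_{iT}$ be the rapidity and transverse mass of $p_i$. In the plane of energy and longitudinal momentum put $\hat t_i=(\cosh y_i,\sinh y_i)$ and $\hat z_i=(\sinh y_i,\cosh y_i)$, and write the part of $q_i$ in this plane as $e_i\hat t_i+\zeta_i\hat z_i$. The mass shell conditions become
\begin{equation}\label{sheets}
e_i=\frac{b_i+\vec p_{iT}\cdot\vec q_{iT}}{m_{iT}},\qquad \zeta_i^2=h_i\equiv e_i^2-\mu_i^2-\vec q_{iT}^{\,2}.
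\end{equation}
Eliminate $\vec q_{2T}$ with the missing momentum, and let $\mathcal E_i$ be the region $h_i\ge0$ in the plane of $\vec q_{1T}$. These are the regions used in refs.~\cite{CH,SK1}. For $m_i>0$, completing the square shows that $h_i\le\kappa_i^2$ and that $\mathcal E_i$ is an ellipse with semi-axes $\kappa_i$ and $\kappa_im_{iT}/m_i$, where
\begin{equation}
\kappa_i=\sqrt{b_i^2/m_i^2-\mu_i^2}.
\end{equation}
For $m_i=0$ it is the inside of a parabola with axis parallel to $\vec p_{iT}$, and we set $\kappa_i=\infty$. The overlap $\mathcal L=\mathcal E_1\cap\mathcal E_2$ is convex. It is also compact, because two such parabolas have non-parallel axes.

\res{1} \emph{$\mathcal S$ is a closed interval or a union of two disjoint closed intervals. The second case requires one region to lie in the interior of the other. It never occurs when $\kappa_1=\kappa_2$, and in particular not when $m_1=m_2=0$.}

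\medskip
To see this, note that $X$ consists of four compact connected sheets $\zeta_i=\pm\sqrt{h_i}$ over $\mathcal L$. Sheets that differ only in the sign of $\zeta_i$ meet exactly where $h_i=0$. If each of $h_1,h_2$ vanishes somewhere on $\mathcal L$, then $X$ is connected and $\mathcal S$ is an interval.

Otherwise, say, $h_1>0$ on $\mathcal L$. Then $\mathcal L$ is open and closed in $\mathcal E_2$, so it equals $\mathcal E_2$. Thus $\mathcal E_2$ is an ellipse in the interior of $\mathcal E_1$, and comparing widths gives $\kappa_2<\kappa_1$. As $h_2$ vanishes on the boundary, $X$ has two components, labelled by the sign of $\zeta_1$, and each gives an interval. $\square$

\medskip
This supplies the connectedness that the argument of ref.~\cite{BGL} needs for leptons. When the two intervals are disjoint, we define $\hat s_-^{gap}$ as the top of the lower one and $\hat s_+^{gap}$ as the bottom of the upper one. Equation~(\ref{chain}) is then replaced by the strictly stronger statement
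\begin{equation}\label{newchain}
\smin\le M_G^2\le\hat s_-^{gap}\qquad\text{or}\qquad\hat s_+^{gap}\le M_G^2\le\smax .
\end{equation}
Islands of allowed mass were noticed in a different topology, for the variable $M_{3C}$~\cite{Serna}. In the antler topology they can be arbitrarily narrow.

\res{2} \emph{Take any spectrum with $M_G>M_1+M_2$ and any $\delta>0$, and fix $P$ and $m_1$. As $m_2\to M_2-\mu_2$, the fraction of decay angles for which the total length of $\mathcal S$ is less than $\delta\,(\smax-\smin)$ tends to one.}

\medskip
Fix the decay angles, and with them the true $k_1,k_2,p_1$. In the limit $\kappa_2\to0$, so $\mathcal E_2$ shrinks onto the true $\vec q_{1T}$ and $\zeta_2\to0$ uniformly on $X$. If the true $\zeta_1$ is non-zero, $\mathcal E_2$ eventually lies inside $\mathcal E_1$. The two components of $X$ then shrink to the true solution and to the one with $k_1$ replaced by $k_1-2\zeta_1\hat z_1$. Hence $\mathcal S$ shrinks to the two points
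\begin{equation}
M_G^2\qquad\text{and}\qquad M_G^2-4\zeta_1\,\hat z_1\cdot k_2 .
\end{equation}
They are distinct unless $p_1$ has the rapidity of $k_1$ or of $k_2$, which happens on a set of angles of measure zero. Dominated convergence completes the argument. $\square$

\medskip
In the three-body decays considered in ref.~\cite{SK2}, $m_2$ reaches up to $M_2-\mu_2$. Such events therefore have non-zero probability for every spectrum, symmetric ones included, if the matrix element is non-zero almost everywhere.

The gap is already large well away from this limit. Take $M_1=M_2=M$, $\mu_i=0$, $m_1=M/3$, $m_2=4M/5$, $y_1-y_2=\ln3$ and $\vec p_{1T}=\vec p_{2T}=\vec U=0$. The $B_i$ have a common transverse mass $M_T$ and rapidities $y_i+\eta_i$, with
\begin{equation}
M_T\cosh\eta_1=\tfrac53M,\qquad M_T\cosh\eta_2=\tfrac{41}{40}M .
\end{equation}
So $M\le M_T\le\frac{41}{40}M$, $2.9<e^{|\eta_1|}\le3$ and $e^{|\eta_2|}\le\frac54$. Also $\hat s=M_T^2(2+\chi+1/\chi)$ with $\chi=3e^{\eta_1-\eta_2}$. For $\eta_1<0$ this gives $4\le\hat s/M^2<4.3$, and for $\eta_1>0$ it gives $9.1<\hat s/M^2<14.1$. Both signs occur. The event thus excludes $2.08M<M_G<3.01M$, which is more than half of the mass range left by eq.~(\ref{chain}). By continuity the same holds for nearby acoplanar events.

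\subsection*{A polynomial for all the endpoints}

Put $c=p_1\cdot p_2$ and $g=c^2-m_1^2m_2^2>0$. A trial value of $P$ fixes the remaining scalar products $k_1\cdot k_2$, $k_1\cdot p_2$ and $k_2\cdot p_1$, which are respectively
\begin{equation}
w=\tfrac12(P^2-M_1^2-M_2^2),\qquad x_1=P\cdot p_2-a_2,\qquad x_2=P\cdot p_1-a_1 .
\end{equation}
The Gram determinant of $k_1,p_1,k_2,p_2$ is, up to normalization, the antler variable of refs.~\cite{MS,Park}. With $W=wc-x_1x_2-a_1a_2$ it reads
\begin{align}\label{Delta}
\Delta={}&W^2-(2a_1x_1-M_1^2c)(2a_2x_2-M_2^2c)-m_1^2m_2^2(w^2-M_1^2M_2^2)\nonumber\\
&-m_1^2(M_2^2x_1^2-2a_2wx_1+a_2^2M_1^2)-m_2^2(M_1^2x_2^2-2a_1wx_2+a_1^2M_2^2).
\end{align}

Let $\Pi$ be the plane spanned by $p_1$ and $p_2$. Its orthogonal complement is a Euclidean plane. The part of $k_1$ in $\Pi$ is
\begin{equation}
k_1^\Pi=\left[(cx_1-m_2^2a_1)\,p_1+(ca_1-m_1^2x_1)\,p_2\right]/g ,
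\end{equation}
and $k_2^\Pi$ follows from $1\leftrightarrow2$. The orthogonal parts $k_{i\perp}$ must have squared lengths $R_i=(k_i^\Pi)^2-M_i^2$ and must add up to $P_\perp$, whose squared length we call $R$. Splitting the Gram determinant in the same way gives
\begin{equation}\label{kallen}
4\Delta/g=(R+R_1-R_2)^2-4RR_1 .
\end{equation}
For $R>0$, the component of $k_{1\perp}$ along $P_\perp$ must be $(R+R_1-R_2)/(2\sqrt R)$. The square of its other component is then $-\Delta/(gR)$, so a real solution exists exactly when $\Delta\le0$. For $R=0$ we have $4\Delta=g(R_1-R_2)^2$, and a solution exists exactly when $R_1=R_2\ge0$.

The unknown components of $P$ are $P^\pm=E\pm P_z=r\xi^{\pm1}$, where $r^2=\hat s+\vec U^2$ and $\xi=e^y$, with $y$ the rapidity of $G$. In an acoplanar event $\Pi$ contains no non-zero vector with vanishing transverse part. So $(P^+,P^-)\mapsto P_\perp$ is an affine bijection, and $R=0$ at just one real point. Substituting
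\begin{equation}
P\cdot p_i=\tfrac r2\left(\xi p_i^-+p_i^+/\xi\right)-\vec U\cdot\vec p_{iT}
\end{equation}
in eq.~(\ref{Delta}) gives an octic
\begin{equation}
F(\xi)=\xi^4\Delta=\sum_{j=0}^8F_j\xi^j,\qquad F_8=\tfrac1{16}r^4(p_1^-p_2^-)^2,\quad F_0=\tfrac1{16}r^4(p_1^+p_2^+)^2 .
\end{equation}

\res{3} \emph{A value $\hat s>0$ is allowed if and only if $F$ has a positive root, not counting a root with $R=0$ and $R_1<0$.}

\medskip
Any such root is a solution, by the discussion above. Conversely, a solution has $\Delta\le0$. If $\Delta=0$ it is itself such a root. If $\Delta<0$, there is a positive root on each side of it because $F_0,F_8>0$, and at most one of the two has $R=0$. $\square$

\medskip
Sturm's theorem counts these roots in finitely many steps. The test thus plays the role that the intersection of two ellipses plays for $M_{T2}$~\cite{CH}. Next, with $\xi_j$ the roots of $F$, define
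\begin{equation}\label{D}
D(\hat s)=r^{-24}\,\Disc_\xi F=r^{-24}F_8^{14}\prod_{j<k}(\xi_j-\xi_k)^2 .
\end{equation}
The discriminant is the usual Sylvester determinant in the $F_j$, divided by $F_8$. We write $\Theta=(p_1,p_2,\vec U,M_i^2,\mu_i^2)$ for the fourteen inputs.

\res{4} \emph{$D$ is a polynomial in $\hat s$ and $\Theta$ with rational coefficients. In every acoplanar event its degree in $\hat s$ is exactly $16-2n_0$, where $n_0$ is the number of massless visible systems. The variables $\smin$, $\smax$ and $\hat s_\pm^{gap}$ are roots of $D$.}

\medskip
We begin with the last claim. At an endpoint of $\mathcal S$, $F$ has a positive root. It cannot be negative anywhere on $\xi>0$, since all nearby masses would then be allowed. So the root is multiple and $D=0$.

The discriminant is a polynomial in $r$, and it is even because $F$ is unchanged under $(r,\xi)\to(-r,-\xi)$. Regard $\Delta$ as a function of $(P^+,P^-)$. For generic $\Theta$, each of the quartics $\Delta(P^+,0)$ and $\Delta(0,P^-)$ has four distinct non-zero roots. It is enough to check this at one algebraic point. For $m_i=0$, $\mu_i=M_i$, $M_1\ne M_2$ and $\vec U=0$, the roots are given by $x_1x_2=-c(M_1\pm M_2)^2/2$, and they are distinct and non-zero.

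As $r\to0$, four of the $\xi_j$ are therefore of order $1/r$ and four of order $r$. The factor $F_8^{14}$ contributes $r^{56}$. The 6 large pairs, 16 mixed pairs and 6 small pairs contribute $r^{-12}$, $r^{-32}$ and $r^{12}$. The total is $r^{24}$, so $D$ is a polynomial, and it is not divisible by $r^2$.

For the degree we let $r\to\infty$. Then $\Delta/r^4\to W_\infty^2-m_1^2m_2^2/4$, where
\begin{equation}
W_\infty=\lim W/r^2=-\tfrac12\left[m_{1T}m_{2T}\cosh(2y-y_1-y_2)+\vec p_{1T}\cdot\vec p_{2T}\right].
\end{equation}
The limiting roots satisfy
\begin{equation}\label{limit}
\cosh(2y-y_1-y_2)=\frac{\pm m_1m_2-\vec p_{1T}\cdot\vec p_{2T}}{m_{1T}m_{2T}} .
\end{equation}
By acoplanarity and the Cauchy--Schwarz inequality, the right side lies strictly between $-1$ and $1$. Each sign thus gives four distinct values of $\xi$, with $\xi^2$ not real. For $n_0=0$ all eight are distinct, and $\Disc F$ grows as $r^{56}$.

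For $n_0>0$ the eight roots approach the four simple zeros of $W_\infty$ in pairs. The leading term of $W^2-\Delta$ is $-2m_1^2a_2wx_1$ if only $m_2$ vanishes, and $4a_1a_2x_1x_2$ if both masses vanish. It is of exact order $r^{4-n_0}$ at those zeros, because $\cosh(y-y_i)=0$ would require real $\xi^2$. The members of a pair therefore differ by an amount of exact order $r^{-n_0/2}$. In all cases $\Disc F$ grows as $r^{56-4n_0}$, and $D$ as $\hat s^{16-2n_0}$. $\square$

\medskip
Results 3 and 4 determine $\mathcal S$ completely. The positive roots of $D$ cut the mass axis into at most seventeen open intervals, each lying wholly inside or wholly outside $\mathcal S$. One test in each interval and at each root decides which parts are allowed. No starting point is needed, and no local extremum can be mistaken for a global one.

\subsection*{The solution cannot be simplified}

One might hope for a formula as simple as that of $\hat s_{min}$. We rule this out with Galois theory, as Bajaj did for geometric optimization problems~\cite{Bajaj}.

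\res{5} \emph{(a) There is an acoplanar event with rational $\Theta$ for which neither $\smin$ nor $\smax$ can be expressed by radicals. (b) $D$ is irreducible over the field $\mathbb C(\Theta)$. (c) On no open set of $\Theta$ does an endpoint obey a polynomial equation of degree below 16 over $\mathbb C(\Theta)$, or a formula in radicals over $\mathbb Q(\Theta)$.}

\medskip
\emph{(a)} With the beam along the last axis, take
\begin{equation}\label{event}
M_i^2=3,\quad\mu_i=0,\quad p_1=\tfrac14(5,0,3,0),\quad p_2=\tfrac38(5,4,3,0),\quad\vec U=(1,3).
\end{equation}
Boost with velocity $3/5$ along the second spatial axis, so that $p_1=(1,0,0,0)$ and $p_2=\frac32(1,1,0,0)$. The mass shells and the first component of $\vec U$ give
\begin{equation}
q_1=(1,\tau,\vec\rho_1),\quad q_2=(\tfrac12-\tau,-\tfrac12-\tau,\vec\rho_2),\quad\rho_1^2=1-\tau^2,\quad\rho_2^2=-2\tau ,
\end{equation}
with $-1\le\tau\le0$. The last constraint sets the first component of $\vec\rho_1+\vec\rho_2$ to $3\tau/5$. A common rotation of the $\vec\rho_i$ achieves this exactly when
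\begin{equation}\label{side}
|\vec\rho_1+\vec\rho_2|\ge3|\tau|/5 .
\end{equation}
Ignoring eq.~(\ref{side}) for the moment, $\hat s=(4-\tau)^2-1-|\vec\rho_1+\vec\rho_2|^2$ ranges between
\begin{equation}
s_\mp(\tau)=Q\mp2\sqrt C,\qquad Q=2\tau^2-6\tau+14,\quad C=2\tau^3-2\tau .
\end{equation}
The minimum of $s_-$ and the maximum of $s_+$ are interior, since $\sqrt C$ has infinite slope at both ends.

Both satisfy eq.~(\ref{side}) strictly. At the minimum, $\rho_1+\rho_2\ge\sqrt{2|\tau|}>3|\tau|/5$. For the maximum, $s_+(-1)=22$, while $s_+<20.08+1.8$ for $\tau\ge-4/5$. So it lies at $\tau<-4/5$, where $\rho_2-\rho_1>\sqrt{8/5}-3/5>3/5$. These two extrema are therefore $\smin$ and $\smax$.

Stationarity gives $Q'^2C=C'^2$ and $\hat s=Q-2C'/Q'$, that is,
\begin{align}
f(\tau)&\equiv8\tau^5-33\tau^4+10\tau^3+30\tau^2-18\tau-1=0,\\
(2\tau-3)(Q-\hat s)&=6\tau^2-2 .\label{cubic}
\end{align}
Modulo 3, $f\equiv-(\tau^2-\tau-1)(\tau^3+\tau^2+\tau-1)$, and both factors are irreducible.

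If $f$ were reducible over $\mathbb Q$, it would thus have an integer quadratic factor $\phi$, which we can normalize to $\phi(0)=-1$ and $\phi\equiv\tau^2-\tau-1\pmod3$. From $f(\pm1)=-4$ and $f(2)=-109$ we get $\phi(1)\in\{-1,2,-4\}$, $\phi(-1)\in\{1,-2,4\}$ and $\phi(2)\in\{1,109\}$. The identity $\phi(2)=3\phi(1)+\phi(-1)+3$ leaves only $\phi=\tau^2-\tau-1$. But then $\phi(3)=5$ does not divide $f(3)=-244$. So $f$ is irreducible.

By Dedekind's theorem, its Galois group contains a permutation with the cycle lengths $2,3$ of the factorization modulo 3. The cube of this permutation is a transposition, and a transitive subgroup of $S_5$ with a transposition is $S_5$. Hence $\tau$ is not expressible by radicals. Neither is $\hat s$, since eq.~(\ref{cubic}) is a cubic for $\tau$ over $\mathbb Q(\hat s)$.

\medskip
\emph{(b)} Let all quantities be complex. For generic $\Theta$, the roots of $D$ have $r\ne0$ and come from the points with $\Delta=\partial_y\Delta=0$.

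First suppose $R=0$ at such a point. By eq.~(\ref{kallen}) the two conditions become $R_1=R_2$ and $R_1\partial_yR=0$. Fix generic $p_i$ and $\vec U$. Then $R=0$ is a pair of lines in the $(P^+,P^-)$ plane. Only the coordinate axes are boost invariant lines, so $\partial_yR$ vanishes at finitely many of these points with $r\neq0$. At fixed $P$, the quantities $a_1,a_2,R_1,R_2$ are coordinates on the space of the four masses. So we have either finitely many $P$ and one condition on the masses, or a curve of $P$ and two conditions. Neither case occurs for generic masses.

Now suppose $R\ne0$, and define
\begin{equation}\label{K}
K=k_1^\Pi+\frac{R+R_1-R_2}{2R}\,P_\perp=\alpha P+\beta p_1+\gamma p_2 .
\end{equation}
By eq.~(\ref{kallen}), $\Delta=gR\,(M_1^2-K^2)$. Thus $\Delta=0$ says that $k_1=K$ solves the constraints, and all four squared masses are then polynomials in $P,p_1,p_2,\alpha,\beta,\gamma$. Differentiating $K\cdot p_1=a_1$, $K\cdot p_2=x_1$ and $2K\cdot P=P^2+M_1^2-M_2^2$ turns $\partial_yK^2=2K\cdot\partial_yK=0$ into
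\begin{equation}
\alpha\beta\,(p_1\cdot\partial_yP)=\gamma(1-\alpha)\,(p_2\cdot\partial_yP).
\end{equation}
This equation is linear in $\beta$ with coprime coefficients, so it defines an irreducible hypersurface. The closure of its image in the space of $(\Theta,\hat s)$ is irreducible, lies in $D=0$, and contains all roots of $D$ for generic $\Theta$. Hence $D=N(\Theta)D_0^n$ with $D_0$ irreducible and $n$ dividing 16.

If $n>1$ then $n$ is even, and $D$ could not change sign as a function of $\hat s$ at any real $\Theta$. We show that it does change sign for the event (\ref{event}). There $y_1=y_2=0$, so $\Delta$ is a quartic $\Phi$ in $\xi+1/\xi$. The product formula gives
\begin{equation}
\Disc F=\Phi(2)\,\Phi(-2)\,(\Disc\Phi)^2 ,
\end{equation}
which is not identically zero by Result 4. Here $\Phi(\pm2)$ is the value of $\Delta$ at $P=(\pm r,\vec U,0)$. On this line the laboratory energy is $5-4\tau/5$, and $R_1=1-\tau^2$, $R_2=-2\tau$, $R=9\tau^2/25$. Therefore
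\begin{equation}
4\Delta/g=\left(1+2\tau-\tfrac{34}{25}\tau^2\right)^2+\tfrac{72}{25}\tau^3 .
\end{equation}
This is positive for $\tau\ge0$, which includes all negative energies, and negative at $\tau=-1/2$. So $\Phi(-2)>0$ for all $r>0$, while $\Phi(2)$ changes sign. Hence $n=1$.

\medskip
\emph{(c)} The statement on the degree follows from (b) and Result 4. By irreducibility, a formula in radicals for one root would make the Galois group of $D$ over $\mathbb Q(\Theta)$ solvable.

We use the following standard fact~\cite[Ch.~VII, \S2]{Lang}. Let a monic polynomial over an integrally closed domain of characteristic zero be reduced modulo a maximal ideal with residue field $\mathbb Q$. Then the Galois group of the reduction is a quotient of a subgroup of the original Galois group.

Apply this to $t^{16}D(s_0+1/t)/D(s_0)$ over the local ring of $\mathbb Q[\Theta]$ at the event (\ref{event}), with $s_0$ rational and not a root of $D$ for that event. Every root of $D$ for that event would then be expressible by radicals, contradicting (a). $\square$

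\section{Event reconstruction at the endpoints}\label{sec:3}

We now assign momenta to the invisible particles. For any allowed $(\hat s,y)$ with $R>0$, the construction below eq.~(\ref{kallen}) gives the two solutions familiar from the case of known $P$~\cite{HKSS,Bobrov},
\begin{equation}\label{reco}
q_1^\mu=K^\mu-p_1^\mu\pm\frac{\sqrt{-\Delta}}{gR}\,\varepsilon^{\mu\nu\rho\sigma}P_\nu p_{1\rho}p_{2\sigma},\qquad q_2=P-p_1-p_2-q_1 .
\end{equation}
If $M_G$ is known, the positive roots of $F$ delimit the allowed rapidities, and eq.~(\ref{reco}) lists the compatible events. In an event with a gap, $M_G$ also fixes the sign of $\zeta_1$. If $M_G$ is not known one uses the momenta at an endpoint, as proposed in refs.~\cite{SK1,SK2}. These can now be written down.

\res{6} \emph{Let an endpoint $s_*$ be a simple root of $D$. Then it is attained by exactly one solution, namely $q_1=K-p_1$ evaluated at $\hat s=s_*$ and}
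\begin{equation}\label{xistar}
e^{y_*}=\frac{\partial\,\Disc F/\partial F_1}{\partial\,\Disc F/\partial F_0}.
\end{equation}
\emph{Every solution with $|\hat s-s_*|\le\delta$ differs from this one by $O(\sqrt\delta)$, with a constant that depends on the event.}

\medskip
At a polynomial with a multiple root $\xi_*$, the gradient of the discriminant with respect to the coefficients is proportional to $(1,\xi_*,\dots,\xi_*^8)$. It is non-zero only if $\xi_*$ is exactly double and is the only multiple root~\cite[Ch.~12]{GKZ}. So $D'(s_*)\neq0$ gives a unique double root, eq.~(\ref{xistar}), and $\partial\Delta/\partial\hat s\ne0$ at that root.

The last property excludes $R=0$, since eq.~(\ref{kallen}) is stationary at a real point with $R=0$ and $R_1=R_2$. At an endpoint $F\ge0$ on $\xi>0$, so $\xi_*$ is the only positive root, and eq.~(\ref{reco}) gives a single solution.

On the compact range of $(\hat s,y)$ covered by $X$, there are then constants $L_1,L_2>0$ with
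\begin{equation}
\Delta(\hat s,y)\ge L_1(y-y_*)^2-L_2|\hat s-s_*| .
\end{equation}
Hence $\Delta\le0$ forces $(y-y_*)^2\le L_2\delta/L_1$ and $-\Delta\le L_2\delta$. Equation~(\ref{reco}) gives the claim. $\square$

\medskip
This quantifies the observation of refs.~\cite{SK1,SK2} that the reconstruction is best near the endpoint. Reference~\cite{SK1} also describes the reconstructed momenta as unique. That is not always so. In the event (\ref{event}) the inequality (\ref{side}) is strict at both extrema, so $P_z\ne0$ there, and reflection of the beam axis gives a second solution.

Such events are exceptional. To show this for each fixed spectrum we use Lagrange multipliers, which were applied to the $M_2$ variables in ref.~\cite{M2}, together with the envelope theorem.

\res{7} \emph{Fix any $M_i$ and $\mu_i$, and let $\vec U$ and the timelike four-vectors $p_i$ vary. For almost every event, each endpoint $s_*$ is attained by exactly one solution. If the gradient of $s_*$ with respect to $p_i$ at fixed $\vec U$ is non-zero, this solution has}
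\begin{equation}\label{gradient}
q_i^\mu=b_i\,\frac{\partial s_*/\partial p_{i\mu}}{p_i\cdot\partial s_*/\partial p_i}.
\end{equation}

\medskip
For fixed $p_i$, the mass shells confine each $k_i$ to a smooth sphere. By Sard's theorem, almost every $\vec U$ is a regular value of $\vec k_{1T}+\vec k_{2T}$ on the product of the spheres. The six constraints then have independent gradients on $X$. The endpoints are semialgebraic functions of the event, so they are differentiable almost everywhere. Take an event with both properties.

A solution attaining $s_*$ is an extremum of $\hat s$ on a component of $X$. There are therefore multipliers $\nu_i,\omega_i$ with
\begin{equation}
\nu_1k_1+\omega_1q_1=\nu_2k_2+\omega_2q_2=V ,
\end{equation}
where $V$ has the same energy and longitudinal momentum as $P$. By the implicit function theorem, the solution can be continued smoothly as $p_i$ varies. Its value of $\hat s$ touches $s_*$ from one side, so the two have the same gradient,
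\begin{equation}
\partial s_*/\partial p_{i\mu}=2\omega_iq_i^\mu .
\end{equation}
Contracting with $p_i$ gives $2\omega_ib_i$. So $\omega_i$ is common to all solutions that attain $s_*$, and eq.~(\ref{gradient}) fixes $q_i$ when $\omega_i\ne0$.

If only $\omega_1$ vanishes, $k_2$ is fixed and $V=\nu_1k_1$. Then $k_1$ has the rapidity of $P$, and hence that of $k_2$, so it is fixed as well. The case where only $\omega_2$ vanishes is the same. If both vanish, $k_1$ and $k_2$ are parallel and $\vec k_{iT}=M_i\vec U/(M_1+M_2)$. The first branch then leaves at most two values of their common rapidity, and $k_2\cdot p_2=a_2$ restricts $p_2$ to a set of measure zero. $\square$

\section{Conclusion}\label{sec:4}

\begin{itemize}
\item The masses allowed by one antler event form one or two intervals. In the second case the new variables $\hat s_\pm^{gap}$ give eq.~(\ref{newchain}), which is strictly stronger than the known bounds and is the strongest statement that the constraints imply. For three-body decays, events in which the gap removes nearly the whole range occur for every spectrum.

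\item A trial mass is tested by counting the positive roots of one octic, with no estimate of the longitudinal momentum. All endpoints are roots of the polynomial $D$ of eq.~(\ref{D}), whose degree is 16, 14 or 12 for zero, one or two massless visible systems.

\item For general masses $D$ is irreducible and not solvable by radicals, so no simpler algebraic solution exists. This does not exclude simpler formulae for special families of events.

\item The invisible momenta at an endpoint follow from eqs.~(\ref{reco}) and (\ref{xistar}), or from the gradient formula (\ref{gradient}). They are unique for almost every event, and eq.~(\ref{event}) is an explicit exception.

\item All results are at parton level, with zero widths, known intermediate and invisible masses, and no limit from the beam energy. There is no gap when $\kappa_1=\kappa_2$, as in $h\to WW\to\ell\nu\ell\nu$, and there the gain is the exact solution alone. We have not estimated how frequent the gaps are in a realistic sample or how they survive detector smearing.
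\end{itemize}

\end{document}
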